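# Maharaja Nim, Numeration Systems and Anti-Recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maharaja Nim is Wythoff's game with the knight's move added. Larsson and Wästlund asked whether its winner can be found in polynomial time. We show that it can. In Fibonacci numeration, the larger heap of a losing position is the left shift of the smaller heap plus a bounded correction, and a finite automaton reads this correction off the digits. On the way we confirm their guess that only nine words of their dictionary ever occur. The same shift argument proves the conjecture of Kimberling and Moses that every anti-recurrence sequence is the sum of a linear and an automatic sequence.

## 1. A Sample Game

Two players alternately remove tokens from two heaps. Three kinds of move are allowed:

- I. Any positive number of tokens from one heap.
- II. The same positive number from both heaps.
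- III. One token from one heap and two from the other.

Whoever takes the last token wins. Moves I and II alone give Wythoff's game [Wyt07]. With move III the game is *Maharaja Nim* [LaWa14].

A *P-position* is one from which the player about to move loses. Thus $(0,0)$ is a P-position. The Wythoff pair $(1,2)$ is not, since move III empties it. But $(1,3)$ is one, because each of its options can be emptied in a single move. Table 1 continues the list, and the reader may enjoy trying to guess a rule for it.

**Table 1.** The first P-positions $(x,y)$ with $0<x<y$.

| $x$ | 1 | 2 | 4 | 7 | 8 | 9 | 11 | 12 | 14 | 15 | 17 | 20 | 21 | 22 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $y$ | 3 | 6 | 5 | 10 | 13 | 16 | 19 | 18 | 23 | 26 | 29 | 30 | 34 | 37 |

Larsson and Wästlund proved that $y-\varphi x$ is bounded, where $\varphi=(1+\sqrt5)/2$. This leaves only a few candidates for $y$, but does not say which is right. Extending the table as far as $x$ takes time exponential in the input length. Their Question 1 asks whether the P-positions can be recognized in polynomial time, and we know of no previous answer.

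Our answer is yes. The guiding idea is that of [Fra98], where a mex recursion with no Beatty-type formula is solved by writing heap sizes in a suitable numeration system. There, passing from the smaller heap to the larger is a left shift of the digits. Here we make the shift carry a bounded amount of additional information.

In §2 we recall the dictionary of [LaWa14], and in §3 we explain why it does not give a fast strategy by itself. The missing ingredient is supplied in §4. The numeration system enters in §5, and the question is answered in §6. In §7 the method is applied to anti-recurrence sequences. We close in §8 with related work and open problems.

## 2. A Dictionary and a Slow Strategy

The material of this section is from [LaWa14]. We include the short argument in order to fix notation.

We say that $(x,y)$ lies in *column* $x$ and has *difference* $y-x$. For $x\ge1$ put $\beta_x=1$ if $x$ is the larger heap of a P-position, and $\beta_x=0$ otherwise. If $\beta_x=1$, column $x$ contains no P-position of positive difference. If $\beta_x=0$, it contains exactly one. For $x\ge 8$ its difference is given by the following rule.

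> **Rule.** Take the least $d>0$ such that no P-position in an earlier column has difference $d$ or second coordinate $x+d$, column $x-1$ has no P-position of difference $d-1$, and column $x-2$ has none of difference $d+1$.

Let $n(x)$ be the number of P-positions $(u,v)$ with $u\le v$ and $u<x$. Put
$$\psi(x)=x+n(x),\qquad\text{so that}\qquad \psi(x+1)-\psi(x)=2-\beta_x. \tag{1}$$

Call a column $x\ge8$ *clean* if these $n(x)$ positions have the differences $0,1,\dots,n(x)-1$, and the one of difference $n(x)-1$ is not in column $x-1$. Direct computation shows that column 8 is clean, that $n(8)=5$ and $\psi(8)=13$, and that $\beta_8\cdots\beta_{12}=00100$. Hence $n(13)=9$.

**Table 2.** Nine words and their translates.

| Letter $X$ | Word | Differences | Translate $T(X)$ |
|---|---|---|---|
| $A$ | 1 | none | 0 |
| $B$ | 01 | 0 | 100 |
| $C$ | 00100 | 0,2,3,1 | 100101100 |
| $D$ | 00110 | 0,2,1 | 10010100 |
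| $E$ | 000100 | 0,2,4,1,3 | 10010110100 |
| $F$ | 001110 | 0,2,1 | 100100100 |
| $G$ | 0010110 | 0,2,3,1 | 10010011000 |
| $H$ | 00000100 | 0,2,4,6,1,5,3 | 100101100111000 |
| $I$ | 000010010 | 0,2,4,6,3,1,5 | 1001001111000100 |

We identify each letter with its word. No word of the table is a prefix of another.

**Lemma 1.** *Let $x$ be clean, and suppose that $\beta_x\beta_{x+1}\cdots$ begins with a word $X$ of Table 2, of length $\ell$. Then the successive $0$-columns of $X$ receive the differences $n(x)+d$, where $d$ runs through the list in the table. Moreover, $x+\ell$ is clean, and the bits in columns $\psi(x),\dots,\psi(x+\ell)-1$ spell $T(X)$.*

**Proof.** Since $x$ is clean, the P-positions before column $x$ forbid exactly the differences below $n(x)$ in all columns from $x$ on. So we may apply the Rule with columns counted from $x$ and differences counted from $n(x)$.

For example, let $X=C$. Column 0 receives 0. In column 1 move III forbids 1, so it receives 2. In column 3 move III again forbids 1, so it receives 3. Column 4 receives 1. The other rows are checked in the same way.

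Each list fills an initial interval, and its largest entry is never assigned to the last column of the word. So $x+\ell$ is clean. The larger heaps belonging to columns before $x$ are less than $\psi(x)$, and those belonging to columns from $x+\ell$ on are at least $\psi(x+\ell)$. The larger heaps in between therefore come from $X$, and $T(X)$ marks them. ∎

So if $\beta_8\beta_9\cdots$ can be cut into letters $W_1W_2\cdots$, then $W_1=C$ and
$$W_1W_2W_3\cdots=C\,T(W_1)\,T(W_2)\,T(W_3)\cdots. \tag{2}$$
The string writes itself, and this gives a strategy in time linear in $x$.

The dictionary of [LaWa14] has five more words. Its authors did not find these among the first 20000 bits and guessed that they never occur. We shall see that they were right.

## 3. A Reason for Pessimism

By (2), the bits near column $x$ come from the letters near column $x/\varphi$. These come from the letters near $x/\varphi^2$, and so on. It is tempting to compute only a short stretch at each of these $O(\log x)$ scales.

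The trouble is that, before translating a stretch, we must know where to cut it into words. Take the string $100100100\cdots$. Read from its first bit, it is $ACAC\cdots$. Read from its fourth bit, it is again $ACAC\cdots$. The two readings never have a cut in common. Thus the dictionary allows the cuts to depend on bits arbitrarily far back. Indeed, for general dictionaries even the termination of such a process is undecidable [LaWa14].

A scale-by-scale algorithm does work if the reading forgets where it started. This principle was used by Blass and Fraenkel [BlFr90] for the positions of Sprague–Grundy value 1 in Wythoff's game. It underlies Nivasch's conditional algorithm for the higher values [Niv09]. Larsson and Wästlund used it for the game in which move III takes two and three tokens instead of one and two.

For Maharaja Nim, the example shows that forgetting must be deduced from the particular string (2).

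## 4. Nine Words and a Forgetful Reader

Imagine a reader who is fed $T(W_1),T(W_2),\dots$ and cuts the incoming bits into words. It will turn out that between two translates the uncut remainder is always a run of $r\le5$ zeros. We call $r$ the *state*. The initial state is 0.

We say "feeding $X$" for feeding $T(X)$, and write $X_r$ for the letter $X$ fed in state $r$. Feeding $A$ raises the state by 1. Each entry of Table 3 records an identity of bit strings,
$$0^r\,T(X)=(\text{block of letters})\,0^f .$$
We call $X_r$ the *parent* of the block, and $f$ its *final state*. For instance, the entry for $C_2$ says that $00\,100101100=00100\cdot1\cdot01\cdot1\cdot00$.

**Table 3.** Blocks and final states.

| | $r=0$ | $r=1$ | $r=2$ | $r=3$ | $r=4$ | $r=5$ |
|---|---|---|---|---|---|---|
| $B$ | $A$, 2 | $B$, 2 | $C$, 0 | $E$, 0 | | |
| $C$ | $AG$, 1 | $BG$, 1 | $CABA$, 2 | $EABA$, 2 | $IAA$, 2 | |
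| $D$ | | | $CAB$, 2 | $EAB$, 2 | | |
| $E$ | $AGA$, 2 | $BGA$, 2 | $CABAB$, 2 | $EABAB$, 2 | $IAAB$, 2 | $HABAB$, 2 |
| $F$ | | $BCA$, 2 | | | | |
| $G$ | $ACAA$, 3 | | $CAD$, 2 | $EAD$, 2 | | |
| $H$ | | | $CABAF$, 2 | $EABAF$, 2 | | |
| $I$ | | $BCAAAAE$, 0 | | | $IBAAAE$, 0 | |

An occurrence of a letter is *good* if it is an $A$ fed in a state at most 4, or if it is an $X_r$ with an entry in Table 3.

**Theorem 1.** *The string $\beta_8\beta_9\cdots$ is an infinite concatenation $W=W_1W_2\cdots$ of the nine words of Table 2, and every letter of $W$ is good.*

**Proof.** The letter $W_1=C_0$ is good. Suppose that $W_1,\dots,W_{t-1}$ exist, are good, and end just before column $x$. By Lemma 1 their translates reach column $\psi(x)-1\ge x+8$. The reader has cut all but at most five of these bits. So $W_t$ exists and lies in a block whose parent precedes it.

The letters of a block are fed to the reader in their turn. It suffices to prove, block by block from left to right, that they are all good and that the reader *exits* the block in a state at most 4. Whatever we use about a parent, or about the letters before it, concerns earlier letters and is available by induction. We begin with two observations.

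**(a)** A block begins with $A,B,C,E,I,H$ according as its parent has state $0,1,2,3,4,5$. If a block ends in $A$ or $B$, its parent has final state at least 2, so the next block begins with neither $A$ nor $B$. Hence every run of letters from $\{A,B\}$ lies within one block. By inspection, such a run has length at most 4, and two consecutive $A$'s occur only in the blocks
$$ACAA,\quad IAA,\quad IAAB,\quad IBAAAE,\quad BCAAAAE.$$

**(b)** Let $X_r$ be a parent other than $W_1$, and let $Y$ be the preceding parent. Then $r$ is the final state of $Y$ plus the number of $A$'s between them. So (a) and Table 3 give the following.

- If $r=0$, the block of $Y$ ends in $C$ or $E$.
- If $r=1$, the block of $Y$ ends in $C$, $E$ or $G$.
- If $r=4$, then $Y$ is $G_0$ or the $C$ of a block $ACAA$.
- If $r=5$, then $Y$ is the $B$ of a block $IBAAAE$ or the $C$ of a block $BCAAAAE$.

We now feed the block of $X_r$.

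*Case $r=0$.* The letter before the block is $C$ or $E$; this holds also for the very first block. So the block is entered in state 1 or 2. Its initial $A$ leads to state 2 or 3, where $C$ and $G$ are good. The block $A$ exits in state 2 or 3. The blocks $AG$, $AGA$, $ACAA$ exit in states 2, 3, 4 respectively.

*Case $r=1$.* The block is entered in state 1, 2 or 3, where $B$ is good. After $B$ the state is 2 or 0, and $C$ and $G$ are good in both. The blocks $B$, $BG$, $BGA$, $BCA$ exit in states at most 4. The block of $I_1$ is treated last.

*Cases $r=2,3$.* The block is entered in a state at most 4, where $C$ and $E$ are good. After $CA$ or $EA$ the state is 2 or 3, where $B$ and $D$ are good. After a further $BA$ the state is 1, where $B$ and $F$ are good. The exit state is at most 2, and it is 1 for $CABA$ and $EABA$.

*Case $r=4$.* By (b) and the case $r=0$, $Y$ is $G_0$, $C_2$ or $C_3$. So the preceding block is $ACAA$, with exit state 4, or is $CABA$ or $EABA$, with exit state 1. In both states $I$ is good, and it leads to state 0. The rest of the block is fed as $AA$, $AAB_2$ or $B_0AAAE_5$. The exit state is 2 or 0.

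*Case $r=5$.* By (b), $Y$ is a $B_0$ that directly follows an $I$, or is the $C$ of $BCAAAAE$. In the first case the preceding block is $A$, and the block before that ends in $E$. In the second case the preceding block ends in $G$. Either way we enter in state 2 or 3, where $H$ is good. The rest is fed as $AB_3AB_1$, with exit state 2.

*The block of $I_1$.* By the case $r=4$, this parent directly follows a block $CABA$ or $EABA$, and $Y$ is the $B$ of that block.

If $Y=B_3$, its block is $E$, with exit state 2. If $Y=B_2$, then the parent before $Y$ is $C_0$ or $C_1$, whose block ends in $G$. The block $C$ of $Y$ is then entered in state 2 or 3, and again exits in state 2. Therefore the block of $I_1$ is fed as $B_2C_0AAAAE_5$, with exit state 2. ∎

Call a finite string of letters *telling* if all its occurrences in $W$ leave the reader in the same state.

**Lemma 2.** *Any 50 consecutive letters of $W$ contain a telling factor.*

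**Proof.** By Theorem 1 and Table 3, each of the single letters $D,E,F,H,I$ is telling.

After $CA$, and after $G$, the state is 2 or 3. Columns $r=2$ and $r=3$ of the table have the same final states. So $CAX$ and $GX$ are telling for every $X\ne A$. After $GA$ the state is 3 or 4, so $GAC$ is telling as well.

We claim that the block of any parent other than $B$, extended by the next letter of $W$, contains a telling factor. This is clear for blocks containing $D$, $E$, $H$, $I$ or $CAB$. The remaining parents are these.

- For $C_0$, $C_1$ and $F_1$, the block ends in $G$ or $CA$. The final state is positive, so the next letter is not $A$.
- For $E_0$ and $E_1$, the block ends in $GA$. By (a) the parent is followed by at most one $A$. So the next parent has state 2 or 3, and the next letter is $C$ or $E$.
- For $G_0$, the parent is again followed by at most one $A$. So the next parent has state 3 or 4, and the next letter is $E$ or $I$.

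By (a), among any five consecutive letters there is one outside $\{A,B\}$. Blocks have at most seven letters. So the blocks covered by the claim start at most 35 letters apart, the first at $W_2$. Each yields a telling factor within its first eight letters, counting the extension. ∎

## 5. Matching the Dictionary with a Numeration System

Let $u_0=1$, $u_1=2$ and $u_i=u_{i-1}+u_{i-2}$. Every $x\ge0$ has a unique representation $x=\sum d_iu_i$ with digits $0,1$ and no two adjacent 1's [Zec72]. Its *left shift* is $L(x)=\sum d_iu_{i+1}$. Since $u_{i+1}-\varphi u_i=(-1/\varphi)^{i+2}$, we have
$$|L(x)-\varphi x|<1. \tag{3}$$

If appending the digit $\delta$ to the representation of $x$ gives the representation of $z$, then
$$z=L(x)+\delta,\qquad L(z)=z+x+\delta. \tag{4}$$

**Example.** For the pairs of Table 1, the values of $y-L(x)$ are
$$1,\ 3,\ -2,\ -1,\ 0,\ 1,\ 1,\ -2,\ 0,\ 2,\ 1,\ -2,\ 0,\ 1.$$
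We shall compute this correction from the digits of $x$.

The next lemma is an explicit form of the boundedness result of [LaWa14].

**Lemma 3.** *If $x$ is the first column of a letter of $W$, then $n(\psi(x))=x+1$. For every $x\ge8$ we have $|\psi(x)-\varphi x|\le42$.*

**Proof.** The first assertion holds for $x=8$. It follows in general because the number of zeros in $T(X)$ equals the length of $X$.

Put $\varepsilon(x)=\psi(x)-\varphi x=n(x)-x/\varphi$. Consecutive values of $\varepsilon$ differ by less than 1, so the bound holds for $8\le x\le12$. For the first column $x$ of a letter,
$$\varepsilon(\psi(x))=x+1-\psi(x)/\varphi=1-\varepsilon(x)/\varphi.$$
Every $z\ge13$ satisfies $\psi(x)\le z\le\psi(x)+15$ for such an $x$, and $x<z$. By induction, $|\varepsilon(z)|\le16+42/\varphi<42$. ∎

Let $w(x)$ record the letter of $W$ that covers column $x$, together with the place of $x$ within that letter. Put $R=1300$. For $x\ge R+8$ define
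$$V(x)=\big(w(x-R),\dots,w(x+R)\big),\qquad \Delta(x)=\psi(x)-L(x),$$
and let $\Theta(x)=(V(x),\Delta(x))$. For $0\le x<R+8$ let $\Theta(x)=x$. By (3) and Lemma 3, $|\Delta(x)|\le43$. So $\Theta$ takes only finitely many values.

**Lemma 4.** *If $z$ arises from $x$ by appending the digit $\delta$, then $\Theta(z)$ is determined by $\Theta(x)$ and $\delta$.*

**Proof.** This is trivial for $x<R+8$, so let $x\ge R+8$.

The window $V(x)$ shows the letters that meet $[x-R,x+R]$, and their places relative to $x$. By (1) it also gives the places of their translates relative to $\psi(x)$. Since $\psi(x)-z=\Delta(x)-\delta$, we know these places relative to $z$.

Let $x^-$ be the column after the fiftieth of these letters, and $x^+$ the column after the last. Letters have at most nine bits, so $x^-\le x-R+450$. Also $x^+>x+R$.

By Lemma 2, the window determines the state of the reader after the fiftieth letter. Table 3 then determines all further cuts. This gives $w(v)$ for $\psi(x^-)\le v\le\psi(x^+)-6$, indexed relative to $z$. By (3), (4) and Lemma 3,
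$$\psi(x^-)\le z-\varphi(R-450)+43\le z-R,$$
$$\psi(x^+)-6\ge z+\varphi R-50\ge z+R.$$
Hence $V(z)$ is determined.

Let $x_0$ be the first column of the letter covering $x$. By (4) and Lemma 3,
$$\Delta(z)=n(z)-x-\delta=\big[n(z)-n(\psi(x_0))\big]+(x_0-x)+1-\delta.$$
The offset $\psi(x_0)-z$ is known, and is less than 100 in absolute value. So the bracket is obtained by counting zeros in $V(z)$. Thus $\Delta(z)$ is determined too. ∎

**Theorem 2.** *There is a finite automaton which reads the Fibonacci representation of $x$, most significant digit first, and decides whether there is a P-position $(x,y)$ with $y\ge x$. If there is one, the automaton outputs $y-L(x)$.*

**Proof.** Take the values of $\Theta$ as states, start in $\Theta(0)$, and use Lemma 4 for the transitions. After reading $x$ the automaton is in state $\Theta(x)$.

For $x<R+8$ the output is tabulated. Otherwise $w(x)$ shows whether $\beta_x=0$. If it is, Lemma 1 gives $y=x+n(x_0)+d$, where $x_0$ is as above and $d$ is read from Table 2. Hence
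$$y-L(x)=\Delta(x)-\big(n(x)-n(x_0)\big)+d,$$
and this depends only on $\Theta(x)$. ∎

## 6. The Maharaja's Case Is Closed

**Theorem 3.** *Given a position $(x,y)$ of Maharaja Nim with $x\le y$, one can decide whether it is a P-position, and find a winning move if it is not, with $O(\log(y+2))$ additions, subtractions and comparisons of integers of $O(\log(y+2))$ bits.*

**Proof.** The greedy algorithm produces the Fibonacci representation of $x$ within the stated bound. We then compute $L(x)$, run the automaton of Theorem 2, and compare the result with $y$. This decides the position.

The automaton has finitely many outputs. So by (3) there is an absolute constant $c$ with $|v-\varphi u|\le c$ for all P-positions $(u,v)$ with $u\le v$. Each of the following therefore confines such a pair to a bounded set of candidates:

- its smaller heap $u$, since $v=L(u)+O(1)$;
- its larger heap $v$, since $u=L(v)-v+O(1)$;
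- its difference $d$, since $u=L(d)+O(1)$.

A move of type I preserves one heap, and a move of type II preserves the difference. There are at most two moves of type III. So only a bounded number of options need be tested. ∎

This answers Question 1 of [LaWa14].

**Note.** The automaton of Theorem 2 can be constructed effectively, by exploring the values of $\Theta$ reachable from $\Theta(0)$. Addition in the Fibonacci system is recognized by a finite automaton [Fro92], and so is the left shift. Hence the set of P-positions is recognized by one. By the standard decision procedure (see [MSS16]), every first-order statement about addition and these P-positions is decidable. In particular, one can decide whether some P-position satisfies a given linear inequality with integer coefficients. This is Question 2 of [LaWa14] for the case of Maharaja Nim.

## 7. A Second Class of Sequences

Fix $k\ge2$ and positive integers $c_1,\dots,c_k$ with sum $\tau$. Consider the increasing sequences $(a_n)_{n\ge1}$ and $(b_n)_{n\ge1}$ that partition the positive integers and satisfy
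$$a_n=\sum_{j=1}^k c_j\,b_{k(n-1)+j}.$$
Then $(a_n)$ is called an *anti-recurrence sequence*. For $k=2$ and $c_1=c_2=1$ it is the anti-Fibonacci sequence $3,9,13,18,23,29,\dots$.

Fokkink and Joshi [FoJo25] combined several questions of Kimberling and Moses into one conjecture: every such sequence is the sum of a linear sequence and an automatic sequence. They proved it under a restriction on the coefficients. Individual cases had been settled by Zaslavsky and by Bosma et al.; see [FoJo25]. The argument of §5, carried out in base $\tau$, removes the restriction.

**Theorem 4.** *For all $k\ge2$ and all positive integers $c_1,\dots,c_k$, the sequence $e(n)=a_n-(k\tau+1)n$ is bounded, and a finite automaton computes it from the base-$\tau$ digits of $n$.*

**Proof.** The number of $b$'s below $a_n$ is $p(n)=a_n-n=k\tau n+e(n)$, which is nondecreasing in $n$. The number of $a$'s below $b_m$ is therefore $\nu(m)=\#\{i:p(i)<m\}$, and $b_m=m+\nu(m)$. Put $m_j=k(n-1)+j$ and $\gamma=\sum_jc_j(j-k)$. The defining equation becomes
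$$e(n)=\gamma-n+\sum_{j=1}^kc_j\,\nu(m_j). \tag{5}$$

We first bound $e$. Let $M_n=\max_{i\le n}|e(i)|$, and write $\nu=\nu(m_j)$. Since $b_{m_j}<a_n$, we have $\nu<n$. Also $p(\nu+1)\ge m_j$, and $p(\nu)<m_j$ if $\nu>0$. Consequently
$$\Big|\nu-\frac{m_j}{k\tau}\Big|\le1+\frac{M_n}{k\tau},\qquad\text{while}\qquad\Big|\frac{m_j}{k\tau}-\frac n\tau\Big|\le\frac1\tau.$$
By (5), $|e(n)|\le|\gamma|+\tau+1+M_n/k$. The same bound holds for every earlier index. As $k\ge2$, it follows that $|e(n)|\le M:=2(|\gamma|+\tau+1)$ for all $n$.

Now write $n=\tau x+\delta$ with $0\le\delta<\tau$, and put $K=M+2$. The inequality $p(x+t)<m_j$ is equivalent to
$$k\tau t+e(x+t)<k(\delta-1)+j.$$
It holds for $t\le-K$ and fails for $t\ge K$. So for $x>K$, the number $\nu(m_j)-x$ is determined by $\delta$, $j$ and $e(x-K),\dots,e(x+K)$. By (5),
$$e(\tau x+\delta)=\gamma-\delta+\sum_jc_j\big(\nu(m_j)-x\big),$$
and this is determined by the same data.

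Put $\rho=2K+2$. Every integer within $\rho$ of $\tau x+\delta$ has the form $\tau x'+\delta'$ with $0\le\delta'<\tau$ and $|x'-x|\le K+1$. So for $x>\rho$, the window of $e$ of radius $\rho$ around $\tau x+\delta$ is determined by $\delta$ and the window of radius $\rho$ around $x$. These finitely many windows, together with the integers $0\le x\le\rho$, are the states of the required automaton. ∎

## 8. Epilogue

Both results rest on one mechanism. A self-referential sequence stays within a bounded distance of a line, and a stretch of it determines a longer stretch farther out. If appending a digit matches that expansion, windows of the sequence serve as the states of an automaton.

Using windows as states is a standard device for automatic sequences; see [AlSh03]. The dictionary, and the idea of working scale by scale, belong to the papers cited in §§2–3. The decisive new step for Maharaja Nim is §4, which shows that the cuts are locally determined. For anti-recurrences there are no cuts to find, and the bound on $e(n)$ is enough.

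Related recursions have recently been treated with computer assistance. Ho [Ho26] studies greedy queens, and Ashburn [Ash26] obtains automata for 22 sequences defined by complementary equations of Kimberling. The finite checks in the present paper are confined to the first few P-positions and to Tables 2 and 3, and can be done by hand.

We made no attempt to economize on $R$, and it would be pleasant to see the minimal automaton of Theorem 2. Our proof of forgetting uses the particular words of Table 2. For which single leaps $(k,l)$ in place of $(1,2)$ does Theorem 2 remain true? Finally, the corresponding forgetting property for each fixed Sprague–Grundy value of Wythoff's game is Nivasch's convergence conjecture [Niv09], which our argument does not settle.
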